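# Individual Fairness Does Not Change the Approximability of $k$-Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

In individually fair $k$-clustering, each point $v$ requires a center within distance $r(v)$, and we minimize the $\ell_p$-norm of the connection distances. Known algorithms exceed the radii by a constant factor and also lose much more in cost than algorithms that ignore fairness. We show that the second loss is unnecessary.

Any $\rho$-approximation for unconstrained clustering can be turned, as a black box, into an algorithm that opens at most $k$ centers, serves every $v$ within $O(\rho/\varepsilon)\,r(v)$, and costs at most $(1+\varepsilon)\rho$ times the fair optimum. With the recent optimal algorithm for $k$-median, this lowers the cost factor of fair $k$-median from $7.081$ to $1+2/e+\varepsilon$, which is optimal unless P = NP.

The reduction leaves the metric unchanged, so it applies to every class of metrics. At this generality we prove that the dependence $1/\varepsilon$ is necessary. We also give a lottery that keeps these guarantees, with the cost bound in expectation, and serves each point within $(1+2/e+\varepsilon)\,r(v)$ in expectation. That factor is optimal too.

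## 1 Introduction

Once a notion of fairness is agreed upon, one wants to know what it costs. Part of the cost is inherent, since the best fair solution may be worse than the best solution. Another part may be computational, since the best fair solution may be harder to approximate. This paper is about the second part.

We work in the model of Jung, Kannan and Lutz [JKL20]. Given $n$ clients $X$ in a metric space, we open a set $S$ of at most $k$ centers and pay $\big(\sum_{v\in X}d(v,S)^p\big)^{1/p}$. The cases $p=1$ and $p=2$ are $k$-median and $k$-means. A solution is fair if $d(v,S)\le r(v)$ for all $v$. In [JKL20], $r(v)$ is the distance from $v$ to its $\lceil n/k\rceil$-th nearest client; we allow arbitrary radii. Deciding whether a fair solution exists is NP-hard. One therefore seeks an $(\alpha,\beta)$-approximation, which exceeds the radii by a factor of at most $\alpha$ and the optimal fair cost by a factor of at most $\beta$.

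For $k$-median, Mahabadi and Vakilian [MV20] obtained $(7,84)$ by local search, and Chakrabarty and Negahbani [CN21] obtained $(8,8)$ by LP rounding. Vakilian and Yalçıner [VY22] obtained $(3,7.081+\varepsilon)$ through matroid median. To our knowledge, this is the best published cost factor for arbitrary radii at any constant $\alpha$.

Meanwhile, unconstrained $k$-median has reached $2+\varepsilon$ [CGL+25] and, in a recent preprint, the optimal $1+2/e+\varepsilon$ [OAI26]. Is the gap real, and must each advance in clustering be redone for the fair problem?

### 1.1 Our Contributions

The answer to both questions is no.

**Result 1.** *A $\rho$-approximation for unconstrained $(p,k)$-clustering yields an $(O(\rho/\varepsilon),(1+\varepsilon)\rho)$-approximation for the fair problem on the same metrics. Hence, with constant fairness violation, the two problems have the same approximation threshold. For $k$-median with specified facilities, this threshold is $1+2/e$ unless P = NP.*

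The table lists some consequences. All have fairness factor $O(1/\varepsilon)$, and the $k$-means factors refer to the sum of squares.

| Fair problem | Cost factor | Algorithm plugged in |
|---|---|---|
| $k$-median | $1+2/e+\varepsilon$ | [OAI26] |
| $k$-means | $5+\varepsilon$ | [BGH+26a] |
| Euclidean $k$-median | $1.71955+\varepsilon$ | [BGH+26b] |
| Euclidean $k$-means | $11/3+\varepsilon$ | [BGH+26b] |

For comparison, the $k$-means bound stated in [CN21] is $16$ on this scale.

The algorithm picks well-separated representative clients and scores each by the cost of neglecting its neighborhood. It opens a center in advance near each representative of low score, and lets the black box choose the other centers. If a representative of high score is left far from every center, a single swap repairs this and lowers the cost.

The difficulty is to find one threshold that works for both kinds of representative. A center opened in advance can do noticeable harm only where the optimum has two nearby centers. Each such place also shows that the optimum can spare a center. We set the threshold so that the total harm is small, while the spare centers are numerous enough to make every swap profitable.

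The fairness factor in Result 1 grows as $\varepsilon$ shrinks. No theorem of this generality can avoid that.

**Result 2.** *There is a class of metrics on which $k$-median has a polynomial-time approximation scheme (PTAS), but an $(\alpha,1+\frac1{25\alpha})$-approximation for fair $k$-median is NP-hard for every $\alpha\ge1$.*

Chakrabarty and Negahbani observed that the maximum violation says little about a typical point. They asked for a theoretical study of the whole vector of violations $d(v,S)/r(v)$. Our reduction controls every coordinate of this vector in expectation.

**Result 3.** *For $k$-median with polynomially bounded aspect ratio, we can compute a distribution over sets of at most $k$ centers with the following properties. Every violation is always $O(1/\varepsilon)$. The expected violation of each point and the expected cost ratio are both at most $1+2/e+\varepsilon$.*

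We do not improve the cost factor at small fairness factors such as $3$, and the constant in our $O(1/\varepsilon)$ is large. Whether general metrics admit a $(3,1+2/e+\varepsilon)$-approximation is not settled here.

### 1.2 Other related work

Alamdari and Shmoys [AS17] introduced the case of a common radius. Bateni et al. [BCEL24] gave a fast $(6,O(1))$-approximation, and Bajpai and Chekuri [BC23] added matroid constraints.

Dabas, Khuller and Maiti [DKM26] study the facility location version and obtain $(3,1.725)$. They also survey two recent special cases: a $(7,3+\varepsilon)$-approximation for a common radius by Chi, Guo and Jia, and a $(2+\varepsilon,1+\varepsilon)$-approximation in doubling metrics by Wu, Feng and Wang. Their hardness result refutes the subroutine behind a $(2,4)$ bound claimed by Liu, Xu and Zhang.

Several of our tools are known. Filtering is due to Hochbaum and Shmoys [HS85] and Plesník [Ple87]. Enforcing fairness through disjoint balls is the approach of [MV20, VY22]. The rerouting bound in Lemma 4 is standard in local search [GT08]. Distinguishing whether the optimum can cheaply spare centers goes back to Awasthi, Blum and Sheffet [ABS10] and Li and Svensson [LS16], and the PTAS in Section 4 adapts the idea of [ABS10]. Harris et al. [HLP+19] used multiplicative weights to turn $k$-median algorithms into lotteries with per-client guarantees; Section 5 applies their idea to our algorithm.

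## 2 Preliminaries

A *space* is a finite metric $(V,d)$ with a set $F\subseteq V$ of facilities. The clients form a multiset $X$ of $n$ points of $V$, and are always counted with multiplicity. Fix an integer $p\ge1$. For nonempty $S\subseteq F$, write
$$\Phi(S)=\sum_{v\in X}d(v,S)^p,\qquad \mathrm{cost}(S)=\Phi(S)^{1/p}.$$
Let $B(u,t)$ be the closed ball of radius $t$ around $u$. Let $d_{\min}$ and $d_{\max}$ be the smallest and largest nonzero distances.

**Definition 1 (Fair-$(p,k)$-Clustering).** The input is a space, clients $X$, radii $r:X\to\mathbb R_{\ge0}$ and an integer $k$. A set $S\subseteq F$ is *$\alpha$-fair* if $d(v,S)\le\alpha r(v)$ for every $v\in X$. We are promised that a $1$-fair set of at most $k$ facilities exists, and $\mathsf{opt}$ is the least cost of such a set. An *$(\alpha,\beta)$-approximation* returns an $\alpha$-fair set of at most $k$ facilities with cost at most $\beta\cdot\mathsf{opt}$.

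The *unconstrained* problem has no radii. An algorithm *for a class of spaces* must handle every space in the class, with any clients and any $k$. Our main result is the following.

**Theorem 1.** *Fix $\rho\ge1$ and $\varepsilon\in(0,1]$. Suppose $\mathcal A$ is a polynomial-time $\rho$-approximation for unconstrained $(p,k)$-clustering on a class of spaces. Then Fair-$(p,k)$-Clustering on that class has a polynomial-time $(513\rho/\varepsilon,\,(1+\varepsilon)\rho)$-approximation, which is deterministic if $\mathcal A$ is.*

The calls to $\mathcal A$ only lower $k$ and add clients at facility locations. The theorem therefore also holds within the model of [CN21], where the facilities are exactly the client locations.

If $\mathcal A$ is randomized and has expected ratio $\rho$, we repeat each call and keep the best output. By Markov's inequality, this achieves ratio $(1+\varepsilon)\rho$ with high probability. So we treat $\mathcal A$ as deterministic.

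If $\mathsf{opt}=0$, opening a facility at each client location solves the problem. We test for this first, and from now on assume $d_{\min}\le\mathsf{opt}\le n\,d_{\max}$.

We use two subroutines. The first is the classical routine of [HS85, Ple87].

> **Algorithm 1: Filter$(g)$**, for $g:X\to\mathbb R_{\ge0}$.
> Start with $U=\emptyset$. Scan the clients in nondecreasing order of $g$, and add $v$ to $U$ if $d(u,v)>2g(v)$ for every $u$ already in $U$. Return $U$.

**Fact 1.** *(a) The balls $B(u,g(u))$, $u\in U$, are disjoint. (b) For each $v\in X$ there is $u\in U$ with $g(u)\le g(v)$ and $d(u,v)\le2g(v)$.*

*Proof.* If $v$ is added after $u$, then $d(u,v)>2g(v)\ge g(u)+g(v)$, which gives (a). If $v$ is not added, the point that blocked it satisfies (b). If $v$ is added, take $u=v$. ∎

The second subroutine makes $\mathcal A$ open prescribed centers. Some care is needed because these may be very close to each other.

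**Lemma 1.** *Fix $\delta\in(0,1/2]$. There is a polynomial-time procedure $\mathsf{Force}(P,T)$, for $P\subseteq F$ with $|P|\le k$ and $T>0$, that either fails or returns $S\supseteq P$ with $|S|\le k$. If some $O_1\supseteq P$ has $|O_1|\le k$ and $\mathrm{cost}(O_1)\le2T$, then it does not fail, and*
$$\mathrm{cost}(S)\le\rho\,\big(\mathrm{cost}(O_1)+3\delta T\big).$$

*Proof.* Let $\tau=\delta T/n$. Let $P_0$ be a maximal subset of $P$ whose pairwise distances exceed $2\tau$. Add $W=\lfloor(3\rho n/\delta)^p\rfloor+1$ clients at each point of $P_0$. Run $\mathcal A$ with budget $k-|P\setminus P_0|$, and call its output $S'$.

Fail unless every $x\in P_0$ has a center of $S'$ within distance $\tau$. These centers are distinct for distinct $x$. Replace each of them by its $x$, add $P\setminus P_0$, and return the result. It contains $P$ and has at most $k$ centers.

Now suppose $O_1$ exists. The set $O_1\setminus(P\setminus P_0)$ respects the reduced budget and serves the new clients at no cost. Compared with $O_1$, it adds at most $2\tau$ to the distance of each original client. Hence the cost of $S'$ on the enlarged instance is at most
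$$\rho\,(\mathrm{cost}(O_1)+2\delta T)\le3\rho T.$$
Since $W\tau^p>(3\rho T)^p$, the procedure does not fail. The replacement adds at most $\tau$ to each distance, and so at most $\delta T$ to the cost. ∎

## 3 Algorithm for Fair-$(p,k)$-Clustering

Set
$$\Gamma=1+\frac8\varepsilon,\qquad \beta=(1+\varepsilon)\rho,\qquad Q=\beta+18,\qquad H=2Q+11,\qquad \alpha=(H+6)\Gamma.$$
Let $R(v)=\Gamma r(v)$, and use $\delta=\varepsilon/12$ in $\mathsf{Force}$. Note that $\alpha\le(4\rho+53)\cdot9/\varepsilon\le513\rho/\varepsilon$.

The algorithm computes a candidate center $x_u$ and a score $s_u$ for each representative $u$. It then guesses how many of the lowest-scoring candidates to open in advance.

> **Algorithm 2: Fair-Swap**
>
> 1. Let $U=\mathsf{Filter}(3R)$.
> 2. For each $u\in U$, let $N(u)=X\cap B(u,R(u))$. Choose $x_u\in F\cap B(u,r(u))$ minimizing $\sum_{v\in N(u)}d(v,x_u)^p$. Set $s_u=|X\cap B(u,5R(u))|\cdot R(u)^p$.
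> 3. Sort $U$ as $u_1,\dots,u_q$ in nondecreasing order of score.
> 4. For each $m\in\{0,\dots,q\}$ and each power of two $T\in[d_{\min},2n\,d_{\max}]$:
>    - (a) Let $P=\{x_{u_1},\dots,x_{u_m}\}$ and $S=\mathsf{Force}(P,T)$. If this fails, skip the pair $(m,T)$.
>    - (b) While some $u\in U$ has $d(u,S)>H\,R(u)$, and at most $k$ times: add $x_u$ to $S$, and if now $|S|>k$, remove the center of $S\setminus P$ whose removal increases $\Phi$ the least.
>    - (c) Record $S$ if it is $\alpha$-fair.
> 5. Return the cheapest recorded set.

For the analysis, fix an optimal fair solution $O$. For each $u\in U$, choose $o_u\in O\cap B(u,r(u))$. In particular, $x_u$ exists. By Fact 1(a), the balls $B(u,3R(u))$ are disjoint. So the centers $o_u$ are distinct, and $q\le k$.

Call $u$ *crowded* if $B(u,3R(u))$ contains a second center of $O$, and in that case fix such a center $o'_u\ne o_u$. We analyze the largest $m\in\{0,\dots,q\}$ for which
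$$\sum_{i\le m,\ u_i\text{ crowded}}s_{u_i}\le\mathsf{opt}^p.\tag{1}$$
Call $u_1,\dots,u_m$ *light* and the other representatives *heavy*. Let $P=\{x_u:u\text{ light}\}$, and let $t$ be the number of crowded light representatives.

**Fact 2.** *Every heavy $u$ has $s_u>\mathsf{opt}^p/(t+1)$. If a heavy representative exists, then $t+1\le k$.*

*Proof.* By the maximality of $m$, the representative $u_{m+1}$ is crowded, and adding its score to the sum in (1) makes the sum exceed $\mathsf{opt}^p$. The enlarged sum has $t+1$ terms, each at most $s_{u_{m+1}}\le s_u$. Also $t+1\le m+1\le q\le k$. ∎

We now build two comparison solutions containing $P$. The first shows that prescribing $P$ costs almost nothing. The second shows that $t$ centers can be spared at a constant-factor loss.

Define a vector $a\in\mathbb R^X$ as follows. If $v\in N(u)$ for a light, uncrowded $u$, call $v$ *settled* and let $a_v=d(v,x_u)$. Otherwise let $a_v=d(v,O)$. This is well defined because the sets $N(u)$ are disjoint.

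**Fact 3.** $\|a\|_p\le\mathsf{opt}$.

*Proof.* Let $u$ be light and uncrowded, and let $v\in N(u)$. Then $d(v,o_u)\le2R(u)$. Every other center of $O$ lies outside $B(u,3R(u))$, and is therefore more than $2R(u)$ from $v$. So $d(v,O)=d(v,o_u)$. Since $o_u$ was a candidate for $x_u$,
$$\sum_{v\in N(u)}a_v^p\le\sum_{v\in N(u)}d(v,O)^p.$$
Sum this over all such $u$ and add the unsettled clients. ∎

**Lemma 2.** *There is a set $O_1\supseteq P$ with $|O_1|\le k$ and $\mathrm{cost}(O_1)\le(1+\varepsilon/2)\,\mathsf{opt}$.*

*Proof.* Obtain $O_1$ from $O$ by replacing $o_u$ with $x_u$ for each light $u$. We have $d(v,O_1)\le a_v$ if $v$ is settled, or if its nearest center in $O$ is kept.

Any other client $v$ has $a_v=d(v,o_u)$ for some light $u$. Hence $d(v,x_u)\le a_v+2r(u)$. There are two cases.

- If $v\notin N(u)$, then $a_v\ge(\Gamma-1)r(u)$. So $2r(u)\le\frac2{\Gamma-1}a_v$.
- If $v\in N(u)$, then $u$ is crowded, because $v$ is unsettled. Put $e_v=2r(u)=\frac2\Gamma R(u)$.

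Put $e_v=0$ for all remaining clients. At most $|X\cap B(u,5R(u))|$ clients fall in the second case for a given $u$, so (1) gives $\|e\|_p\le\frac2\Gamma\mathsf{opt}$. By Fact 3 and the triangle inequality for the norm,
$$\mathrm{cost}(O_1)\le\Big(1+\frac2{\Gamma-1}\Big)\|a\|_p+\|e\|_p\le\Big(1+\frac4{\Gamma-1}\Big)\mathsf{opt}=\Big(1+\frac\varepsilon2\Big)\mathsf{opt}.\qquad∎$$

**Lemma 3.** *There is a set $O_2\supseteq P$ with $|O_2|\le k-t$ and $\mathrm{cost}(O_2)\le9\,\mathsf{opt}$.*

*Proof.* From $O$, delete $o_u$ for each light $u$, and also $o'_u$ for each crowded light $u$. Then add $P$. The $m+t$ deleted centers are distinct, since the balls $B(u,3R(u))$ are disjoint. So the resulting set $O_2$ has at most $k-t$ centers.

Again $d(v,O_2)\le a_v$ if $v$ is settled or its nearest center in $O$ is kept. Any other client has $a_v=d(v,o)$, where $o\in B(u,3R(u))$ was deleted on behalf of a light $u$. There are three cases.

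- If $u$ is uncrowded, then $o=o_u$ and $v\notin N(u)$. As in Lemma 2, $d(v,x_u)\le(1+\frac2{\Gamma-1})a_v\le3a_v$.
- If $u$ is crowded and $d(u,v)>5R(u)$, then $a_v\ge2R(u)$. So $d(v,x_u)\le a_v+4R(u)\le3a_v$.
- If $u$ is crowded and $d(u,v)\le5R(u)$, then $d(v,x_u)\le6R(u)$.

By (1), the distances in the last case have $\ell_p$-norm at most $6\,\mathsf{opt}$. Hence $\mathrm{cost}(O_2)\le3\|a\|_p+6\,\mathsf{opt}\le9\,\mathsf{opt}$. ∎

The next lemma is the heart of the argument. It shows that repairing a large violation always lowers the cost.

**Lemma 4.** *Let $S\supseteq P$ satisfy $|S|\le k$ and $\mathrm{cost}(S)\le\beta\cdot\mathsf{opt}$. Suppose $d(u,S)>H\,R(u)$ for some $u\in U$. Then the iteration of Step 4(b) for $u$ decreases $\Phi(S)$ by more than $Q^p\,\mathsf{opt}^p/k$.*

*Proof.* The representative $u$ is heavy, since otherwise $x_u\in S$ and $d(u,S)\le r(u)$. Let $S^+=S\cup\{x_u\}$.

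*The gain from opening $x_u$.* A client in $B(u,5R(u))$ is at distance at least $(H-5)R(u)=(2Q+6)R(u)$ from $S$, and at most $6R(u)$ from $x_u$. Therefore
$$\Phi(S)-\Phi(S^+)\ge\big((2Q+6)^p-6^p\big)s_u\ge(2Q)^p s_u.\tag{2}$$

*The loss from closing a center.* A center is closed only if $|S^+|=k+1$, so assume this. Map each $o\in O_2$ to a nearest center $\pi(o)\in S^+$. Points of $P$ lie in both sets and are mapped to themselves. Let $Z=S^+\setminus\pi(O_2)$. Then $Z\cap P=\emptyset$, and Lemma 3 gives $|Z|\ge t+1$.

Assign each client to a nearest center of $S^+$, and let $X_z$ be the clients assigned to $z$. Consider $z\in Z$ and $v\in X_z$. Let $o$ be a center of $O_2$ nearest to $v$. Then $\pi(o)\ne z$, and
$$d(v,\pi(o))\le d(v,o)+d(o,z)\le2d(v,O_2)+d(v,S^+).$$
So closing $z$ increases $\Phi$ by at most
$$L_z=\sum_{v\in X_z}\big(2d(v,O_2)+d(v,S^+)\big)^p.$$
The sets $X_z$ are disjoint. Using Lemma 3 and then Fact 2,
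$$\sum_{z\in Z}L_z\le\big(2\,\mathrm{cost}(O_2)+\mathrm{cost}(S^+)\big)^p\le Q^p\,\mathsf{opt}^p<Q^p(t+1)s_u.$$
Hence some $z\in Z$ has $L_z<Q^ps_u$. The center that the algorithm closes costs no more than this.

Together with (2), the net decrease is at least $\big((2Q)^p-Q^p\big)s_u\ge Q^ps_u$, whether or not a center is closed. By Fact 2, this exceeds $Q^p\,\mathsf{opt}^p/k$. ∎

*Proof of Theorem 1.* The algorithm tries polynomially many pairs $(m,T)$, each in polynomial time. Every recorded set is $\alpha$-fair and has at most $k$ centers. It suffices to show that one recorded set has cost at most $\beta\cdot\mathsf{opt}$.

Take $m$ as in (1) and $T\in[\mathsf{opt},2\,\mathsf{opt})$. Lemma 2 gives $\mathrm{cost}(O_1)\le2T$. By Lemma 1, Step 4(a) returns a set $S\supseteq P$ with
$$\mathrm{cost}(S)\le\rho\,(1+\varepsilon/2+6\delta)\,\mathsf{opt}=\beta\cdot\mathsf{opt}.$$

By Lemma 4 and induction, each iteration of Step 4(b) keeps $P\subseteq S$ and $|S|\le k$, and lowers $\Phi(S)$ by more than $Q^p\,\mathsf{opt}^p/k$. Initially $\Phi(S)<Q^p\,\mathsf{opt}^p$. So the loop stops after fewer than $k$ iterations, with $d(u,S)\le H\,R(u)$ for all $u\in U$.

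For a client $v$, Fact 1(b) gives $u\in U$ with $R(u)\le R(v)$ and $d(u,v)\le6R(v)$. Thus $d(v,S)\le(H+6)R(v)=\alpha\,r(v)$, and $S$ is recorded. ∎

We end this section with the consequences announced in Result 1.

**Corollary 1.** *Fix $p$, and consider general metrics. The infimum of all $\beta$ for which a polynomial-time $(\alpha,\beta)$-approximation exists for some constant $\alpha$ equals the infimum of the polynomial-time approximation factors of the unconstrained problem. This holds for arbitrary radii and for the radii of [JKL20]. It also holds if, in both problems, the facilities are the client locations.*

*Proof.* One direction is Theorem 1. For the other, suppose we have an $(\alpha,\beta)$-approximation for the radii of [JKL20], and take an unconstrained instance.

Add a facility $z$ at distance $D=2\beta n\,d_{\max}$ from all other points. Place $nk+1$ clients at $z$, and raise the budget to $k+1$. The number of clients per center, rounded up, is now $n+1$. So the new clients have radius $0$ and the old ones have radius $D$. The fair solutions are exactly those containing $z$, and the fair optimum equals the original optimum.

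An $(\alpha,\beta)$-approximate solution contains $z$ and costs less than $D$, so it serves no old client from $z$. Its other centers form a $\beta$-approximation of the original instance. ∎

We use the following polynomial-time algorithms for the unconstrained problems, for every fixed $\varepsilon>0$. Each allows a specified set of facilities.

- A deterministic $(1+2/e+\varepsilon)$-approximation for $k$-median [OAI26, Theorem 1.1].
- A randomized $(\frac{3^p+1}2+\varepsilon)$-approximation for the objective $\Phi$ [BGH+26a, Theorem 1.1].
- In Euclidean space, randomized factors $1.71955$ for $k$-median and $11/3+\varepsilon$ for the $k$-means objective $\Phi$ [BGH+26b, Theorems 1.2 and 1.4].

Approximating $k$-median with specified facilities within a factor below $1+2/e$ is NP-hard [Fei98, JMS02].

**Corollary 2.** *All entries of the table in Section 1.1 hold. In particular, fair $k$-median has a deterministic $(O(1/\varepsilon),\,1+2/e+\varepsilon)$-approximation. Unless P = NP, no $(\alpha,1+2/e-\varepsilon)$-approximation exists for any $\alpha$.*

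*Proof.* Apply Theorem 1 to the algorithms above and rescale $\varepsilon$. The lower bound follows from the reduction in Corollary 1, which does not depend on $\alpha$. ∎

## 4 The Trade-off Is Optimal

**Theorem 2.** *There is a class $\mathcal H$ of spaces such that:*

*(a) unconstrained $k$-median on $\mathcal H$ has a PTAS;*

*(b) for every $\alpha\ge1$, an $(\alpha,1+\frac1{25\alpha})$-approximation for fair $k$-median on $\mathcal H$ is NP-hard.*

Apply Theorem 1 to $\mathcal H$ with $\rho=1+\varepsilon$. Its cost factor is at most $1+3\varepsilon$. So, unless P = NP, its fairness factor cannot be replaced by anything smaller than $1/(75\varepsilon)$.

*Construction.* A space in $\mathcal H$ is given by a 3-CNF formula and an integer $L\ge1$. For each variable $i$ there is a *group* consisting of a point $u_i$ and the two literals of $i$. A *hub* $h$ forms a group by itself. There is also one point for each clause. The facilities are the literals and the hub. The distances are as follows.

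- The point $u_i$ is at distance $1$ from its two literals, which are at distance $2$ from each other.
- Points in different groups are at distance $2L$, and distinct clauses are at distance $2$.
- A clause is at distance $L$ from the hub and from its own literals. It is at distance $L+1$ from every $u_i$, and at distance $L+2$ from all other literals.

The group points form a metric, and so do the clauses. Every distance between a clause and a group point lies in $[L,L+2]$. Two points on the same side are at distance at most $2L$. When they are at distance $1$, their distances to any clause differ by exactly $1$; otherwise they are at distance at least $2$. These facts give all the remaining triangle inequalities.

*Proof of (a).* Fix $\varepsilon\in(0,1]$, any clients and any $k$. The total cost of the clients located in groups is a sum of terms, each depending only on the facilities opened in one group. Dynamic programming minimizes this sum under the budget, with or without the requirement that $h$ is open.

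Clients located at clauses always pay between $L$ and $L+2$, and they pay exactly $L$ if $h$ is open. So in polynomial time we obtain both a $(1+2/L)$-approximation and the best solution containing $h$. We may therefore assume $L<2/\varepsilon$. All nonzero distances then lie in $[1,\Delta]$, where $\Delta=2L+2=O(1/\varepsilon)$.

Let $O$ be an optimal solution, of cost $C$. The cases $C=0$ and $|O|=1$ are solved directly. Suppose that closing some center of $O$ raises the cost by at most $\varepsilon C$. Replacing that center by $h$ shows that the best solution containing $h$ is a $(1+\varepsilon)$-approximation.

Otherwise, every center of $O$ serves more than $2\theta$ clients, where $\theta=\varepsilon C/(2\Delta)$. Let $F_\theta$ be the set of facilities at which more than $\theta$ clients are located.

- For each facility in $F_\theta\setminus O$, the clients located there pay more than $\theta$ in total.
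- Each center in $O\setminus F_\theta$ serves more than $\theta$ clients located elsewhere, who pay more than $\theta$ in total.

Each of these two sets therefore has at most $C/\theta=2\Delta/\varepsilon$ elements. So $O$ differs from $F_\theta$ in $O(1/\varepsilon^2)$ facilities. There are at most $|F|+1$ possibilities for $F_\theta$, and enumeration finds $O$ in polynomial time. We return the best solution found by any of these methods. ∎

*Proof of (b).* It is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least a tenth of the clauses [Hås01]. Let the formula have $M$ clauses and $N\le3M$ variables. Set $L=\lceil\alpha\rceil$ and $k=N$. Place one client of radius $1$ at each $u_i$, and one client of radius $L+2$ at each clause.

Since $\alpha<2L$, an $\alpha$-fair solution opens a literal of every variable. This uses the whole budget, so the solution is a truth assignment. Conversely, every assignment is $1$-fair. An assignment that violates $j$ clauses costs $N+ML+2j$. The ratio between the optima in the two cases is therefore at least
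$$1+\frac{M/5}{N+ML}\ge1+\frac1{5(L+3)}>1+\frac1{25\alpha}.\qquad∎$$

## 5 The Violation Vector

In this section, $\Delta$ is the ratio between the largest and smallest nonzero values among all distances and radii.

**Theorem 3.** *Under the hypothesis of Theorem 1, in time polynomial in the input size and $\Delta$, we can compute a list of $O(\rho/\varepsilon)$-fair sets of at most $k$ centers. A uniformly random member $S$ of the list satisfies*
$$\mathbb E[\mathrm{cost}(S)]\le(1+\varepsilon)\rho\cdot\mathsf{opt}\qquad\text{and}\qquad\mathbb E[d(v,S)]\le(1+\varepsilon)\rho\cdot r(v)\quad\text{for every }v\in X.$$

*Proof.* Let $\delta=\varepsilon/12$. Clients of radius $0$ are served at distance $0$ by every set we produce, so they need no further attention. Let $I=\{0\}\cup\{v\in X:r(v)>0\}$. For a guess $T>0$, define the losses
$$\ell_0(S)=\Phi(S)/T,\qquad \ell_v(S)=\big(d(v,S)/r(v)\big)^p.$$
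Suppose first that $T\ge\mathsf{opt}^p$. An optimal fair solution $O$ then has $\ell_i(O)\le1$ for all $i\in I$.

*One round.* Given a probability vector $y$ on $I$, put $y'_i=y_i+\delta/|I|$. We can write $\sum_iy'_i\ell_i(S)=\sum_vw_v\,d(v,S)^p$ for positive weights $w_v$. For the guesses $T$ used below, the ratios between these weights are polynomial in $n$ and $\Delta$. Scale the weights and round them up to polynomially bounded integers, with relative error at most $\delta$. Replace each client by that many copies, keeping its radius.

Theorem 1, applied with accuracy $\delta$, returns an $O(\rho/\varepsilon)$-fair set $S$ with
$$\sum_iy'_i\ell_i(S)\le\big((1+\delta)\rho\big)^p(1+\delta)\sum_iy'_i\ell_i(O)\le K,\qquad\text{where }K=\big((1+\delta)\rho\big)^p(1+\delta)^2.$$
In particular, $\sum_iy_i\ell_i(S)\le K$, and every loss is at most $\omega=K|I|/\delta$.

*Repeating the round.* Run $J=\lceil|I|\ln(2|I|)/\delta^3\rceil$ rounds, producing $S_1,\dots,S_J$. In round $j$, take $y_i$ proportional to $\prod_{j'<j}\big(1+\delta\ell_i(S_{j'})/\omega\big)$.

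The sum of these products starts at $|I|$ and grows by a factor of at most $e^{\delta K/\omega}$ per round. Also, $1+\delta x\ge(1+\delta)^x$ for $x\in[0,1]$. Comparing one product with the sum gives, for every $i\in I$,
$$\frac1J\sum_j\ell_i(S_j)\le\frac{\omega\ln|I|/J+\delta K}{\ln(1+\delta)}\le(1+\delta)^2K.\tag{3}$$

*Choosing $T$.* Try all powers of $1+\delta$ between $d_{\min}^p$ and $(1+\delta)n\,d_{\max}^p$. Keep the smallest one whose list satisfies (3), which we can check directly. This guess is at most $(1+\delta)\mathsf{opt}^p$. By (3) and Jensen's inequality, both expectations in the theorem are bounded with the factor $(1+\delta)^6\rho\le(1+\varepsilon)\rho$. ∎

With $p=1$ and the algorithm of [OAI26], Theorem 3 gives Result 3. The bound $1+2/e$ on the expected violation cannot be improved unless P = NP.

To see this, take Feige's maximum coverage instances [Fei98]. For these it is NP-hard to distinguish whether $k$ sets cover every element or at most a $1-1/e+\varepsilon/4$ fraction. Make the sets facilities and the elements clients of radius $1$. Put an element at distance $1$ from the sets containing it and at distance $3$ from the other sets, and let all remaining distances be $2$.

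If a perfect cover exists, the instance is feasible. A list in which every client has expected distance at most $1+2/e-\varepsilon$ then contains a solution covering at least a $1-1/e+\varepsilon/2$ fraction of the elements. Such a list would distinguish the two cases.
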